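\documentclass{amsart}
\usepackage[all,2cell]{xy}
\UseAllTwocells
\usepackage{amssymb,amsmath,stmaryrd,mathrsfs,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{egs}[thm]{Examples}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\dbl}[1]{\underline{\smash{\mathsf{#1}}}}
\newcommand{\uModel}{\dbl{Model}}
\newcommand{\uCat}{\dbl{Cat}}
\newcommand{\uDrv}{\dbl{Drv}}
\newcommand{\uHex}{\dbl{Hex}}
\newcommand{\Ho}{\operatorname{Ho}}
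\newcommand{\Id}{\operatorname{Id}}
\newcommand{\maps}{\colon}
\newcommand{\too}[1][]{\overset{#1}{\longrightarrow}}
\newcommand{\leftwe}{\overset{\sim}{\longleftarrow}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}

\title[Double pseudofunctoriality of derived functors]{A short proof of
  the double pseudofunctoriality of derived functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Shulman proved that homotopy categories, left derived functors, and
  right derived functors assemble into a double pseudofunctor on the
  double category of model categories.  We give a simpler proof.  A
  derived natural transformation is characterized by a commutative
  hexagon, and a four-step calculation shows that these hexagons can be
  pasted.  All the axioms then follow together from uniqueness.  The
  argument also applies to derivable categories satisfying a two-sided
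  approximation condition, and a four-object example shows that the
  original one-sided condition is not enough.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Coherence is usually easier to prove for a map that is characterized by
a property than for one that is defined by a formula.  Derived functors
are a good example.  Their formulas involve cofibrant and fibrant
replacements, and each time two of them are composed, more replacements
appear and have to be compared.

Suppose, for instance, that $\alpha\maps kf\to gh$ is a natural
transformation, where $f$ and $g$ are right Quillen and $h$ and $k$ are
left Quillen.  Base change maps and projection formulas have this shape.
Shulman~\cite{shulman} associates to $\alpha$ a transformation
\[\Ho(\alpha)\maps \bL k\circ \bR f\too \bR g\circ \bL h,\]
and his main theorem~\cite[Theorem~7.6]{shulman} states that this
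assignment is part of a \emph{double pseudofunctor}
$\Ho\maps\uModel\to\uCat$.  It follows that passage to derived functors
preserves mates, so that canonical maps between composites of derived
functors can be computed on the point-set level.  The only proof we know
of is the original one, which is still the one quoted in recent work such
as~\cite[\S2.1]{ns}.  It starts from Hovey's pseudofunctors $\bL$ and
$\bR$, defines $\Ho(\alpha)$ by a zigzag of five arrows, and checks the
remaining axioms by chasing two diagrams of iterated replacements, with
twenty-four and twelve vertices.

Our proof characterizes $\Ho(\alpha)$ by a hexagon, which makes sense for
\emph{any} choice of derived functors of $f$, $g$, $h$, and $k$.  Since a
composite of right derived functors is one possible choice of right
derived functor of the composite, and likewise on the left, hexagons can
be pasted strictly, with no constraints intervening.  The constraints are
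then themselves derived transformations, namely those of identities.
Thus one uniqueness statement proves every axiom, including the ordinary
pseudofunctoriality of $\bL$ and $\bR$, which we do not assume.  The only
compatibility to be checked is the calculation in Lemma~\ref{lem:paste},
in which no replacement functor appears.

Several ingredients come from earlier work.  The closest in method is
Maltsiniotis's proof~\cite{maltsiniotis} of Quillen's adjunction theorem,
which treats a derived functor as a functor together with a comparison
map; Werndli~\cite{werndli} applies that method to certain mates.  The
squares that characterize Maltsiniotis's derived unit and counit are
degenerate cases of our hexagon.  The general hexagon has the shape of
the condition on 2-cells between lax and colax morphisms, due to Grandis
and Par\'e~\cite{gp} and recalled in~\cite[\S4]{shulman}.  Shulman also
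observes, in~\cite[Remark~7.2]{shulman}, that $\Ho(\alpha)$ is determined
by a short formula on objects that are both fibrant and cofibrant.  What
lets us turn that observation into a proof is that the hexagon goes on
commuting at objects that are \emph{either} fibrant or cofibrant.
Finally, the device of working with all choices at once is that of
Makkai's anafunctors~\cite{makkai}.

We recall the definition of a double pseudofunctor in
\S\ref{sec:double-psfrs} and set up derived functors in
\S\ref{sec:der-func}.  The two lemmas about hexagons are in
\S\ref{sec:der-transf}.  In \S\ref{sec:ho} we deduce Shulman's theorem,
with the same constraints and the same formula for $\Ho(\alpha)$ as in
\cite{shulman}.  The last section is not needed for that result.  It
concerns the extension to \emph{derivable categories}
in~\cite[Theorem~8.10]{shulman}, which turns out to be false in the
generality stated there.  We give a counterexample, and prove the
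extension under a hypothesis satisfied in the applications
of~\cite{shulman}.

As in~\cite{hovey,shulman}, model categories come with functorial
factorizations.  Questions of size are handled by passing to a larger
universe.

\section{Double pseudofunctors}
\label{sec:double-psfrs}

We use the conventions of~\cite[\S\S4, 6]{shulman}.  In the double
category $\uCat$, the objects are categories, the 1-cells in both
directions are functors, and a 2-cell
\begin{equation}\label{eq:square}
  \vcenter{\xymatrix{\sA \ar[r]^f\ar[d]_h \drtwocell\omit{\alpha}&
      \sC \ar[d]^k\\
      \sB \ar[r]_g & \sD}}
\end{equation}
is a natural transformation $\alpha\maps kf\to gh$.  The double category
$\uModel$ is defined in the same way, except that its objects are model
categories, its horizontal 1-cells are right Quillen, and its vertical
1-cells are left Quillen.

We write $\alpha\boxbar\beta$ for the composite with $\beta$ to the right
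of $\alpha$, and $\beta\boxminus\alpha$ for the composite with $\beta$
below $\alpha$.  The identity 2-cells of a horizontal $f$ and a vertical
$h$ are $1_f$ and $1^h$, and the horizontal identity of an object $a$ is
$1^a$.  A 2-cell is \textbf{h-globular} if its vertical sides are
identities, and \textbf{v-globular} if its horizontal sides are.

\begin{defn}[{\cite[Definition~6.1]{shulman}}]\label{defn:psfr}
  A \textbf{double pseudofunctor} $\Phi$ between double categories is a
  boundary-preserving assignment on objects, 1-cells, and 2-cells, with
  the following \emph{constraints}.  In the horizontal direction there
  are h-globular isomorphisms
  $\Phi_{f',f}\maps \Phi(f'f)\to \Phi f'\circ\Phi f$ and
  $\Phi_a\maps \Phi(1^a)\to 1^{\Phi a}$, satisfying
  \begin{gather*}
    (\Phi_{f',f}\boxbar 1_{\Phi f''})\boxminus \Phi_{f'',f'f}
    = (1_{\Phi f}\boxbar \Phi_{f'',f'})\boxminus \Phi_{f''f',f},\\
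    (\Phi_a\boxbar 1_{\Phi f})\boxminus \Phi_{f,1^a}
    = 1_{\Phi f}
    = (1_{\Phi f}\boxbar \Phi_c)\boxminus \Phi_{1^c,f},\\
    (\Phi\alpha\boxbar\Phi\beta)\boxminus \Phi_{f',f}
    = \Phi_{g',g}\boxminus \Phi(\alpha\boxbar\beta),\\
    1^{\Phi h}\boxminus \Phi_a = \Phi_b\boxminus \Phi(1^h).
  \end{gather*}
  Here $f\maps a\to c$ is horizontal, $h\maps a\to b$ is vertical, and
  $\alpha,\beta$ have top edges $f,f'$ and bottom edges $g,g'$.  In the
  vertical direction there are v-globular isomorphisms satisfying the
  transposed axioms.
\end{defn}

We need only two features of these axioms.  Each equates two composites
with the same boundary, and each holds for a strict double functor with
identity constraints.

\section{Derived functors}
\label{sec:der-func}

For a model category $\sA$, let $\sA_Q$ and $\sA_R$ be the full
subcategories of cofibrant and of fibrant objects, and let $\sA_{QR}$ be
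their intersection.  The factorizations give a natural acyclic fibration
$\pi_X\maps QX\to X$ with $QX$ cofibrant, and a natural acyclic
cofibration $\rho_X\maps X\to RX$ with $RX$ fibrant.  In particular, $Q$
preserves fibrant objects and $R$ preserves cofibrant ones.  A right
Quillen functor preserves fibrant objects and, by Ken Brown's
lemma~\cite[Lemma~1.1.12]{hovey}, weak equivalences between them.  The
dual holds for left Quillen functors.

The localization functor $\sA\to\Ho(\sA)$ is the identity on objects, and
we omit it from the notation.  Since $\Ho(\sA)$ is generated by the maps
of $\sA$ and inverses of some of them, naturality of a transformation
between functors on $\Ho(\sA)$ can be checked on $\sA$.  We will use the
following standard refinement (compare~\cite[\S1.2]{hovey}).

\begin{lem}\label{lem:extend}
  Let $M,N\maps\Ho(\sA)\to\sE$ be functors.  Any family of maps
  $MX\to NX$, defined and natural for $X\in\sA_{QR}$, extends uniquely to
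  a natural transformation $M\to N$.
\end{lem}
\begin{proof}
  The family is natural on the localization $\Ho(\sA_{QR})$, so it is
  enough to know that $\Ho(\sA_{QR})\to\Ho(\sA)$ is an equivalence.  An
  inverse is induced by $QR$, because the natural zigzag of weak
  equivalences $X\leftarrow QX\to QRX$ lies in $\sA_{QR}$ whenever $X$
  does.
\end{proof}

\begin{defn}
  A \textbf{derivation} of a right Quillen functor $f\maps\sA\to\sC$ is a
  functor $F\maps\Ho(\sA)\to\Ho(\sC)$ together with maps
  \[r^F_X\maps fX\too FX\]
  in $\Ho(\sC)$, natural in $X\in\sA$ and invertible when $X$ is fibrant.
  Dually, a \textbf{derivation} of a left Quillen functor $h$ is a
  functor $H$ between the homotopy categories together with natural maps
  \[\ell^H_X\maps HX\too hX\]
  that are invertible when $X$ is cofibrant.
\end{defn}

\begin{eg}
  The derived functor $\bR f$, induced by $fR$, is a derivation of $f$
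  with $r=f\rho$.  Likewise $\bL h$, induced by $hQ$, is a derivation of
  $h$ with $\ell=h\pi$.  We call these the \textbf{standard} derivations.
\end{eg}

\begin{eg}\label{eg:compose}
  If $F$ and $F'$ are derivations of composable right Quillen functors
  $f$ and $f'$, then $F'F$ is a derivation of $f'f$, with
  \[r^{F'F}_X = F'r^F_X\circ r^{F'}_{fX}.\]
  This is invertible for fibrant $X$ because $fX$ is then fibrant.  The
  composition so defined is strictly associative, and its units are the
  identity functors with $r$ the identity.  Dually, derivations of left
  Quillen functors compose by
  $\ell^{H'H}_X=\ell^{H'}_{hX}\circ H'\ell^H_X$.
\end{eg}

\section{Derived transformations}
\label{sec:der-transf}

Fix a 2-cell $\alpha$ of $\uModel$ as in~\eqref{eq:square}, and
derivations $F,G,H,K$ of $f,g,h,k$.

\begin{defn}
  A natural transformation $\ba\maps KF\to GH$ \textbf{derives} $\alpha$
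  if the hexagon
  \begin{equation}\label{eq:hex}
    \vcenter{\xymatrix@R=1pc@C=3pc{
        & KFX \ar[r]^{\ba_X} & GHX \ar[dr]^{G\ell^H_X} \\
        KfX \ar[ur]^{Kr^F_X} \ar[dr]_{\ell^K_{fX}} &&& GhX \\
        & kfX \ar[r]_{\alpha_X} & ghX \ar[ur]_{r^G_{hX}}}}
  \end{equation}
  commutes in $\Ho(\sD)$ for every $X\in\sA_{QR}$.
\end{defn}

\begin{lem}\label{lem:unique}
  Exactly one transformation $\ba$ derives $\alpha$.  Moreover, its
  hexagon commutes whenever $X$ is fibrant or cofibrant.
\end{lem}
\begin{proof}
  For $X\in\sA_{QR}$ the maps $Kr^F_X$ and $G\ell^H_X$ are invertible, so
  \eqref{eq:hex} can be solved uniquely for $\ba_X$, and the solution is
  natural in $X$.  Lemma~\ref{lem:extend} now gives the first statement.

  The two sides of the hexagon are natural transformations $Kf\to Gh$
  defined on all of $\sA$.  If $X$ is fibrant, there is a weak
  equivalence $u\maps X'\to X$ with $X'\in\sA_{QR}$, namely $\pi_X$.  The
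  two sides agree at $X'$, so their components at $X$ agree after
  precomposition with $Kfu$.  But $u$ is a weak equivalence between
  fibrant objects, so $Kfu$ is invertible.  If $X$ is cofibrant, take
  instead a weak equivalence $v\maps X\to X''$ with $X''\in\sA_{QR}$,
  namely $\rho_X$, and cancel the isomorphism $Ghv$.
\end{proof}

\begin{lem}\label{lem:paste}
  Identity 2-cells derive identity 2-cells.  Suppose that $\ba$ and $\bb$
  derive adjacent 2-cells $\alpha$ and $\beta$, with the same derivation
  on the common edge.  Then $\ba\boxbar\bb$ derives $\alpha\boxbar\beta$,
  or $\bb\boxminus\ba$ derives $\beta\boxminus\alpha$, relative to the
  composite derivations of Example~\ref{eg:compose}.
\end{lem}
\begin{proof}
  For $1_f$ and $1^h$ the hexagon reads $r^F=r^F$ and $\ell^H=\ell^H$.

  Let $\beta\maps mf'\to g'k$ lie to the right of $\alpha$, and let
  $\bb\maps MF'\to G'K$ derive it.  The composites are
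  $\alpha\boxbar\beta=g'\alpha\circ\beta f$ and
  $\ba\boxbar\bb=G'\ba\circ\bb F$.  If $X\in\sA_{QR}$, then $fX$ is
  fibrant, so the hexagon for $\beta$ commutes at $fX$ by
  Lemma~\ref{lem:unique}.  Therefore
  \begin{align*}
    &G'G\ell^H_X\circ G'\ba_X\circ\bb_{FX}\circ MF'r^F_X\circ Mr^{F'}_{fX}\\
    &\quad= G'\bigl(G\ell^H_X\circ\ba_X\circ Kr^F_X\bigr)
      \circ\bb_{fX}\circ Mr^{F'}_{fX}
    &&\text{(naturality of $\bb$)}\\
    &\quad= G'\bigl(r^G_{hX}\circ\alpha_X\bigr)\circ G'\ell^K_{fX}
      \circ\bb_{fX}\circ Mr^{F'}_{fX}
    &&\text{(hexagon for $\alpha$)}\\
    &\quad= G'\bigl(r^G_{hX}\circ\alpha_X\bigr)\circ r^{G'}_{kfX}
      \circ\beta_{fX}\circ\ell^M_{f'fX}
    &&\text{(hexagon for $\beta$)}\\
    &\quad= G'r^G_{hX}\circ r^{G'}_{ghX}\circ g'\alpha_X
      \circ\beta_{fX}\circ\ell^M_{f'fX}
    &&\text{(naturality of $r^{G'}$).}
  \end{align*}
  The first and last lines are the two sides of the hexagon for
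  $\alpha\boxbar\beta$.

  Passing to opposite categories interchanges left and right, transposes
  every square, and carries hexagons to hexagons.  Thus the vertical case
  is dual; it uses the hexagon for $\beta$ at the cofibrant object $hX$.
\end{proof}

\section{The double pseudofunctor Ho}
\label{sec:ho}

By Lemma~\ref{lem:paste}, there is a double category $\uHex$ whose
objects are model categories, whose horizontal and vertical 1-cells are
right and left Quillen functors equipped with derivations, and whose
2-cells are pairs $(\alpha,\ba)$ such that $\ba$ derives $\alpha$.  Its
2-cells compose componentwise, so the associativity, unit, and
interchange laws for them are inherited from $\uModel$ and $\uCat$.  We
have strict double functors
\[\uModel \overset{P}{\longleftarrow} \uHex \too[U] \uCat,\]
where $P$ keeps the point-set data, and $U$ keeps the homotopy categories
and the functors and transformations between them.  Lemma~\ref{lem:unique}
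says the following.
\begin{itemize}
\item[$(*)$] For any boundary in $\uHex$, the functor $P$ is a bijection
  from the 2-cells with that boundary to the 2-cells of $\uModel$ with
  the underlying boundary.
\end{itemize}
Thus $P$ is a canonical trivial fibration in the sense of~\cite{msv}.  We
obtain $\Ho$ by choosing a section of it.

\begin{thm}[{\cite[Theorem~7.6]{shulman}}]\label{thm:main}
  There is a double pseudofunctor $\Ho\maps\uModel\to\uCat$ that sends a
  model category to its homotopy category, a left Quillen functor $h$ to
  $\bL h$, a right Quillen functor $f$ to $\bR f$, and a
  2-cell~\eqref{eq:square} to the transformation represented by
  \begin{equation}\label{eq:zigzag}
    kQfR \leftwe kQfQR \too kfQR \too[\alpha] ghQR \too gRhQR \leftwe gRhQ.
  \end{equation}
  Its constraints are, up to orientation, the usual isomorphisms
  \begin{align*}
    f'\rho fR&\maps \bR(f'f)\to\bR f'\circ\bR f, & \rho&\maps\Id\to\bR\Id,\\
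    h'\pi hQ&\maps \bL h'\circ\bL h\to\bL(h'h), & \pi&\maps\bL\Id\to\Id.
  \end{align*}
\end{thm}
\begin{proof}
  We first define a double pseudofunctor $S\maps\uModel\to\uHex$.  It is
  the identity on objects, gives each Quillen functor its standard
  derivation, and sends each 2-cell to its unique lift under $(*)$.  Each
  constraint must compare two 1-cells, such as $S(f'f)$ and
  $Sf'\circ Sf$, that have the same image under $P$.  We take it to be
  the unique globular lift of the identity 2-cell.  By $(*)$, the lift in
  the other direction is its inverse.

  Each axiom of Definition~\ref{defn:psfr}, in either direction, equates
  two 2-cells of $\uHex$ with the same boundary.  Applying $P$ turns it
  into the same axiom for the identity functor of $\uModel$, which is
  true.  By $(*)$, the axiom holds for $S$.  Since $U$ is strict,
  $\Ho=U\circ S$ is a double pseudofunctor, with the stated values on
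  objects and 1-cells.

  It remains to recognize the explicit formulas, and by uniqueness we
  need only check that they satisfy the right hexagons.  For an
  h-globular 2-cell $c\maps F_0\to F_1$ over an identity, the hexagon
  reads $c\circ r^{F_0}=r^{F_1}$.  For $c=\rho$ this is trivial.  For
  $c=f'\rho fR$ it is the equation
  \[f'\rho_{fRX}\circ f'f\rho_X=f'Rf\rho_X\circ f'\rho_{fX},\]
  which holds by naturality of $\rho$.  The vertical constraints are
  dual.

  Finally, given~\eqref{eq:square}, put $s=kQf$ and $t=gRh$, and let
  $\theta=g\rho h\circ\alpha\circ k\pi f\maps s\to t$.  For the standard
  derivations the hexagon reads
  $t\pi_X\circ\ba_X\circ s\rho_X=\theta_X$, while~\eqref{eq:zigzag} is
  the natural transformation
  \[z_X=(tQ\rho_X)^{-1}\circ\theta_{QRX}\circ(s\pi_{RX})^{-1}.\]
  The inverses exist because $s$ preserves weak equivalences in $\sA_R$
  and $t$ preserves those in $\sA_Q$.  Using
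  $\rho_X\circ\pi_X=\pi_{RX}\circ Q\rho_X$ and then the naturality of
  $\theta$, we find
  \begin{align*}
    t\pi_X\circ z_X\circ s\rho_X\circ s\pi_X
    &= t\pi_X\circ(tQ\rho_X)^{-1}\circ\theta_{QRX}\circ sQ\rho_X\\
    &= t\pi_X\circ\theta_{QX} \;=\; \theta_X\circ s\pi_X.
  \end{align*}
  For $X\in\sA_{QR}$ we may cancel the isomorphism $s\pi_X$.  Hence $z$
  derives $\alpha$, and so $z=\Ho(\alpha)$.
\end{proof}

\begin{rmk}\label{rmk:dual}
  By duality, the zigzag
  \begin{equation}\label{eq:zigzag-alt}
    kQfR \leftwe kQfRQ \too kfRQ \too[\alpha] ghRQ \too gRhRQ \leftwe gRhQ
  \end{equation}
  also derives $\alpha$.  It therefore agrees with~\eqref{eq:zigzag}, as
  stated in~\cite[Remark~7.4]{shulman}.
\end{rmk}

\begin{rmk}
  The preservation of adjunctions and mates can be read off from $\uHex$
  without mentioning constraints.  The unit and counit of a Quillen
  adjunction $h\dashv g$ are 2-cells of $\uModel$, each with two identity
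  edges.  By $(*)$ they lift to $\uHex$, for any derivations $H$ and $G$,
  and the lifts satisfy the triangle identities.  Applying $U$ gives an
  adjunction $H\dashv G$; this is essentially the argument
  of~\cite{maltsiniotis}.  Mates in a double category are formed by
  pasting with units and counits.  So if $\ba$ derives $\alpha$, then by
  Lemma~\ref{lem:paste} the mate of $\ba$ derives the mate of $\alpha$.
\end{rmk}

\section{Derivable categories}
\label{sec:derivable}

Our argument uses little of the model structure, so it is natural to try
it in the more general setting of~\cite[\S8]{shulman}.  A
\textbf{derivable category} is a category $\sC$ with a class of weak
equivalences satisfying 2-out-of-3, full subcategories $\sC_Q$ and
$\sC_R$, endofunctors $Q$ and $R$ landing in them, and natural weak
equivalences $\pi\maps Q\to\Id$ and $\rho\maps\Id\to R$, such that
\begin{equation}\label{eq:either}
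  Q(\sC_R)\subset\sC_R \qquad\text{or}\qquad R(\sC_Q)\subset\sC_Q.
\end{equation}
A functor $\sC\to\sD$ is \textbf{left derivable} if it carries $\sC_Q$
into $\sD_Q$ and preserves weak equivalences in $\sC_Q$, and
\textbf{right derivable} functors are defined dually.  These are the
vertical and horizontal 1-cells of a double category $\uDrv$, whose
2-cells are all natural transformations of the form~\eqref{eq:square}.

\begin{defn}
  A derivable category $\sC$ is \textbf{two-sided} if every object of
  $\sC_R$ receives a weak equivalence from an object of $\sC_{QR}$, and
  every object of $\sC_Q$ admits a weak equivalence to an object of
  $\sC_{QR}$.
\end{defn}

Each inclusion in~\eqref{eq:either} implies one half of this condition.

\begin{thm}\label{thm:derivable}
  Theorem~\ref{thm:main} holds with $\uModel$ replaced by the full
  sub-double-category of $\uDrv$ on the two-sided derivable categories.
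  Here $\Ho(\alpha)$ is given by~\eqref{eq:zigzag} if
  $Q(\sA_R)\subset\sA_R$, and by~\eqref{eq:zigzag-alt} if
  $R(\sA_Q)\subset\sA_Q$.
\end{thm}
\begin{proof}
  Read ``derivable'' for ``Quillen'' throughout, and call the objects of
  $\sA_Q$ and $\sA_R$ cofibrant and fibrant.  The proof of
  Lemma~\ref{lem:extend} and the identification of~\eqref{eq:zigzag} use
  the first inclusion in~\eqref{eq:either}; if the second holds, use
  their duals.  Two-sidedness supplies the maps $u$ and $v$ in
  Lemma~\ref{lem:unique}.  The remaining steps use neither condition and
  are unchanged.
\end{proof}

\begin{egs}
  Model categories are two-sided.  So is any derivable category with
  $\sC_Q=\sC$ or $\sC_R=\sC$, which covers the structures on complexes of
  sheaves in~\cite[\S10]{shulman}.  The condition also passes to
  products.

  The other structure used in the applications of~\cite{shulman} is on
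  ex-spaces, with $\sC_Q$ the well-sectioned ones and $\sC_R$ those whose
  projection is a Hurewicz fibration.  By~\cite[\S8.3]{ms} there are
  natural maps $WX\to X\to LX$, the first a fiberwise homotopy
  equivalence with $WX\in\sC_Q$, the second a homotopy equivalence with
  $LX\in\sC_R$; moreover $WLX\in\sC_{QR}$ when $X\in\sC_Q$.  By Dold's
  theorem and its dual, a homotopy equivalence in $\sC_R$ is a fiberwise
  one, and a fiberwise homotopy equivalence in $\sC_Q$ has a homotopy
  inverse that is a map of ex-spaces (see~\cite[Chapter~5]{ms}).  If
  $X\in\sC_Q$, inverting $WX\to X$ gives a weak equivalence
  $X\to WX\to WLX$.  If $X\in\sC_R$, inverting $WX\to WLX$ gives a weak
  equivalence $WLWX\to WLX\to WX\to X$.  So this structure is two-sided
  as well.
\end{egs}

In~\cite[Theorem~8.10]{shulman} the conclusion of
Theorem~\ref{thm:derivable} is asserted for all of $\uDrv$.  However, one
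inclusion in~\eqref{eq:either} yields only half of the second statement
of Lemma~\ref{lem:unique}, and hence pasting in only one direction.
Pasting in the other direction can fail.

\begin{eg}
  Let $\sB$ be the lattice $\{\bot,x,y,\top\}$, with $x$ and $y$
  incomparable, and let every map be a weak equivalence.  Put
  \[\sB_Q=\{\bot,x,y\},\qquad \sB_R=\{y,\top\},\qquad
    Qb=b\wedge y,\qquad Rb=b\vee y.\]
  Then $Q(\sB_R)=\{y\}\subset\sB_R$, so $\sB$ is derivable.  It is not
  two-sided, since there is no map $x\to y$.  Make the terminal category
  $\mathbf{1}$ and the category $\Ab$ of abelian groups derivable by
  taking the isomorphisms as weak equivalences, with $Q=R=\Id$.

  Let $g\maps\sB\to\Ab$ have value $\mathbb{Z}$ at $x$ and $0$ elsewhere.
  It vanishes on $\sB_R$, so it is right derivable.  Let
  $m\maps\sB\to\Ab$ be constant at $\mathbb{Z}$ on $\sB_Q$, with
  $m(\top)=0$.  It is left derivable.  There is a transformation
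  $\beta\maps g\to m$ with $\beta_x$ the identity; it is natural because
  for $b<b'$ either $g(b)=0$ or $m(b')=0$.  Consider the 2-cells
  \[\xymatrix{
      \mathbf{1} \ar[r]^{\mathbb{Z}}\ar[d]_{x} \drtwocell\omit{\alpha}
      & \Ab \ar@{=}[d]\\
      \sB \ar[r]|{\,g\,}\ar[d]_{m} \drtwocell\omit{\beta} & \Ab \ar@{=}[d]\\
      \Ab \ar@{=}[r] & \Ab}\]
  in $\uDrv$, where $\alpha\maps\mathbb{Z}\to g(x)$ is the identity.
  Their composite is the identity of $\mathbb{Z}$.  So is
  $\Ho(\beta\boxminus\alpha)$, by either~\eqref{eq:zigzag}
  or~\eqref{eq:zigzag-alt}, since $Q=R=\Id$ at all four outer corners.
  On the other hand, $\Ho(\beta)\boxminus\Ho(\alpha)$ factors through
  $\bR g(x)=g(\top)=0$.  No invertible constraints can make these two
  maps agree, so $\Ho$ is not a double pseudofunctor on all of $\uDrv$.
\end{eg}

\end{document}
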